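# A Short Proof of the Rectangle Theorem for Monotone Marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Yang (2025) show that an extreme pair of monotone marginals under one linear constraint comes from a unique monotone function on the square, and that this function takes values in $\{0,1\}$ outside one rectangle, on which it is constant. I give a short, self-contained proof based on a single explicit perturbation. It needs no majorization theory and works in every dimension. The same device also yields the other three main-text theorems of that paper.

## 1 Introduction

In many design problems with two alternatives, the designer picks a probability for each profile of types. Incentive constraints make the marginals of this function monotone, and a budget adds one linear constraint. The extreme points of the resulting set determine how much randomization an optimal rule needs.

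Yang and Yang (2025), henceforth YY, prove four theorems on these extreme points and their ex-post counterparts. The last and hardest is their Theorem 4, which I call the ***rectangle theorem***. It says that with two agents, randomization is confined to one rectangle of types, and that the marginals determine the monotone rule. This paper proves it directly.

**Abstract Results.** Let $f$ be a monotone function whose marginals $q=(q_1,\dots,q_n)$ form an extreme point. Consider the perturbation
$$
u(x)=f(x)\big(1-f(x)\big)\big(\alpha+\beta\,q_i(x_i)\big).
$$
For small $\alpha$ and $\beta$, the functions $f\pm u$ take values in $[0,1]$ and have monotone marginals. There are two parameters and one constraint, so some nonzero $(\alpha,\beta)$ leaves the value of the constraint unchanged. Extremality then forces $q_i$ to be constant on $\{0<f<1\}$. That set therefore lies in a product of intervals on which the marginals are flat, and a monotone function is constant on such a product.

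This gives Theorem 1, which is the rectangle theorem, uniqueness included, for every $n$ rather than only $n=2$. The proof uses Fubini's theorem, least-norm points in Hilbert space, and Lebesgue's differentiation theorem. The last two serve only to produce a monotone $f$ with the given marginals. Propositions 1–3 recover Theorems 1–3 of YY, and none of them is used for Theorem 1.

**Economic Applications.** YY apply the rectangle theorem to bilateral trade and to information design with two receivers. To illustrate the case of more agents, I show that optimal Bayesian provision of a public good requires randomization on at most one box of value profiles.

### 1.1 Related Literature

The only earlier proof of the rectangle theorem that I know is that of YY. It first reduces to mixtures of two nested up-sets, using Winkler (1988). It then combines the majorization criterion of Gutmann, Kemperman, Reeds, and Shepp (1991) with a theorem of Nikzad (2023), which builds on Kleiner, Moldovanu, and Strack (2021). The result is a countable family of pooling intervals for each marginal, and a case analysis matches these and eliminates all but one pair. Uniqueness takes a separate argument through Choquet's representation theorem. The present proof needs none of these steps.

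Several ideas here are borrowed. YY already perturb $f$ out of the monotone class while keeping its marginals monotone, using step functions placed at jumps of the marginals. Lemma 1, and the idea of proving it by convex minimization, are due to Gutmann et al. (1991); see also Gershkov et al. (2013). I include a full proof of it. Perturbing where $0<f<1$ and counting parameters against constraints are classical techniques (Dubins 1962; Lindenstrauss 1966). The new step is to use *the marginal itself* as the multiplier, so that no jumps or pooling intervals have to be located in advance.

Proposition 2 concerns sets of uniqueness (Lorentz 1949; Fishburn et al. 1990), which He, Sandomirskiy, and Tamuz (2021) connect to information design. Andreyanov, Krikasov, and Suzdaltsev (2026) characterize extreme reduced-form auctions with any number of bidders. Their feasible set is different, since each bidder has a separate allocation function.

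Section 2 treats monotone functions, Section 3 their marginals, and Section 4 the application. Section 5 concludes, and Appendix A contains the proofs for Sections 2 and 3.

## 2 Multidimensional Monotone Functions

Give $X=[0,1]^n$ the coordinatewise order and Lebesgue measure. As in YY, functions that agree almost everywhere (a.e.) are identified. Let $\mathcal F$ be the set of ***monotone***, that is, order-preserving, functions $X\to[0,1]$. For $f\in\mathcal F$, I always use a version that is monotone everywhere. A set $A$ is an ***up-set*** if $\mathbf 1_A$ is monotone.

All perturbations of extreme points below are built from $b(t):=t(1-t)$, which is positive on $(0,1)$ and satisfies
$$
0\le b(t)\le\min\{t,1-t\},\qquad |b(t)-b(t')|\le|t-t'|\qquad\text{for }t,t'\in[0,1].\tag{1}
$$

Given $\phi^1,\dots,\phi^m\in L^\infty(X)$ and real numbers $\eta^1,\dots,\eta^m$, put
$$
\overline{\mathcal F}:=\Big\{f\in\mathcal F:\int_X f\phi^j\le\eta^j\text{ for }j=1,\dots,m\Big\}.
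$$

**Proposition 1** (YY, Theorem 1). *If $f$ is extreme in $\overline{\mathcal F}$, then $f$ is a convex combination of the indicators of at most $m+1$ nested up-sets.*

The proof perturbs $f$ by $b(f)p(f)$, where $p$ is a polynomial of degree at most $m$. The next section replaces $p(f)$ with $p(q_i)$.

## 3 Rationalizable Monotone Functions

When a coordinate $i$ is singled out, write $x=(s,y)$ with $s=x_i$ and $y=x_{-i}$. The ***marginals*** of a bounded measurable function $u$ are
$$
P_iu(s):=\int u(s,y)\,dy,\qquad Pu:=(P_1u,\dots,P_nu).
$$
A measurable $f:X\to[0,1]$, monotone or not, ***rationalizes*** $q=(q_1,\dots,q_n)$ if $Pf=q$. Let $\mathcal Q$ be the set of tuples of nondecreasing functions that have a rationalization. (YY select left-continuous versions of the $q_i$, which makes no difference a.e.) Given $\psi_i^j\in L^\infty([0,1])$, put
$$
\ell^j(q):=\sum_{i=1}^n\int_0^1q_i\psi_i^j,\qquad
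\overline{\mathcal Q}:=\{q\in\mathcal Q:\ell^j(q)\le\eta^j\text{ for }j=1,\dots,m\}.
$$

**Lemma 1** (Gutmann et al. 1991). *Each $q\in\mathcal Q$ has a unique rationalization of least $L^2$ norm, and that rationalization is monotone.*

**Lemma 2** (Perturbation lemma). *Let $f\in\mathcal F$ and $q=Pf$. Fix a coordinate $i$ and a polynomial $p$ with $|p|\le\frac12$ and $|p'|\le\frac12$ on $[0,1]$. Set*
$$
u(x):=b(f(x))\,p(q_i(x_i)).\tag{2}
$$
*Then $q+Pu$ and $q-Pu$ both belong to $\mathcal Q$.*

The reason is that parallel slices of a monotone function are ordered, so the $L^1$ distance between them equals the increment of the marginal. The marginals of $u$ therefore vary no faster than those of $f$.

### 3.1 One Linear Constraint

A ***box*** is a product of $n$ intervals.

**Theorem 1.** *Let $m=1$, let $n$ be arbitrary, and let $q$ be extreme in $\overline{\mathcal Q}$. Then $q$ has exactly one monotone rationalization. It has the form*
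$$
f=(1-\lambda)\mathbf 1_{A'}+\lambda\mathbf 1_A,
$$
*where $\lambda\in(0,1)$, the sets $A'\subseteq A$ are up-sets, and $A\setminus A'$ is empty or a box.*

For $n=2$ this is Theorem 4 of YY. The complete proof, including both lemmas, is in Sections A.2–A.4.

The box comes from Lemma 2 with $p$ affine, as described in the introduction. That argument applies to *every* monotone rationalization, and in particular to the average of two. The two must then agree off a box and be constant on it. Their integrals are equal, so they coincide.

*Remark 1.* The perturbation leaves the value of $\ell^1$ unchanged, so the proof also covers an equality constraint.

### 3.2 Other Numbers of Constraints

With no constraint, a constant $p$ suffices.

**Proposition 2.** *A tuple $q$ is extreme in $\mathcal Q$ if and only if it has just one rationalization, monotone or not, and that rationalization is the indicator of an up-set. When $n=2$, the marginals of every up-set have this property.*

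This contains Theorems 2(i) and 3 of YY, and extends the uniqueness statement of the latter to all $n$. With $m$ constraints, one takes $p$ of degree at most $m$.

**Proposition 3.** *Let $m$ and $n$ be arbitrary, and let $q$ be extreme in $\overline{\mathcal Q}$.*

*(i) Some convex combination of the indicators of at most $m+1$ nested up-sets rationalizes $q$.*

*(ii) For every monotone rationalization $f$ of $q$, the set $\{0<f<1\}$ is, up to a null set, a union of at most $m^n$ boxes, on each of which $f$ is constant.*

Part (i) is Theorem 2(ii) of YY.

## 4 Economic Applications

A public project costs $c$. There are $n$ agents with quasilinear utility and independent private values. The value of agent $i$ has distribution $G_i$, with a positive continuous density $g_i$ on a compact interval. Index types by quantiles, and write
$$
v_i(s):=G_i^{-1}(s),\qquad \mathrm{MR}_i(s):=v_i(s)-\frac{1-s}{g_i(v_i(s))}.
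$$
The designer maximizes expected surplus subject to Bayesian incentive compatibility, interim participation, and no expected deficit. The virtual values $\mathrm{MR}_i$ need not be monotone.

**Proposition 4.** *Some optimal provision rule is monotone and is deterministic outside at most one box, on which the project is built with a constant probability.*

**Proof.** By the standard envelope argument (Myerson and Satterthwaite 1983; Güth and Hellwig 1986), a rule $f$ admits transfers meeting the three requirements if and only if its marginals $q_i$ are nondecreasing and
$$
\sum_i\int_0^1\big(\mathrm{MR}_i-c/n\big)q_i\ge0.
$$
The feasible marginals thus form a set $\overline{\mathcal Q}$ with $m=1$, which contains $0$. The set $\mathcal F$ is weakly compact in $L^2$ (Section A.6), and $\mathcal Q=P\mathcal F$ by Lemma 1, so $\overline{\mathcal Q}$ is weakly compact. Expected surplus is the continuous linear functional $\sum_i\int(v_i-c/n)q_i$. By Bauer's maximum principle it is maximized at an extreme point, and Theorem 1 applies. ∎

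## 5 Conclusion

The rectangle theorem follows from a count of parameters. A monotone function can be perturbed by $f(1-f)$ times any small affine function of one of its marginals, and a single constraint cannot exclude all such perturbations. At an extreme point, each marginal is therefore constant where the function randomizes. This yields both the box and uniqueness, in any dimension.

## References

Andreyanov, P., I. Krasikov, and A. Suzdaltsev (2026): "Reduced Forms: Feasibility, Extremality, Optimality," arXiv:2602.17812.

Dubins, L. E. (1962): "On Extreme Points of Convex Sets," *Journal of Mathematical Analysis and Applications*, 5, 237–244.

Fishburn, P. C., J. C. Lagarias, J. A. Reeds, and L. A. Shepp (1990): "Sets Uniquely Determined by Projections on Axes I. Continuous Case," *SIAM Journal on Applied Mathematics*, 50, 288–306.

Gershkov, A., J. K. Goeree, A. Kushnir, B. Moldovanu, and X. Shi (2013): "On the Equivalence of Bayesian and Dominant Strategy Implementation," *Econometrica*, 81, 197–220.

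Güth, W., and M. Hellwig (1986): "The Private Supply of a Public Good," *Journal of Economics*, Supplement 5, 121–159.

Gutmann, S., J. H. B. Kemperman, J. A. Reeds, and L. A. Shepp (1991): "Existence of Probability Measures with Given Marginals," *Annals of Probability*, 19, 1781–1797.

He, K., F. Sandomirskiy, and O. Tamuz (2021): "Private Private Information," arXiv:2112.14356.

Kleiner, A., B. Moldovanu, and P. Strack (2021): "Extreme Points and Majorization: Economic Applications," *Econometrica*, 89, 1557–1593.

Lindenstrauss, J. (1966): "A Short Proof of Liapounoff's Convexity Theorem," *Journal of Mathematics and Mechanics*, 15, 971–972.

Lorentz, G. G. (1949): "A Problem of Plane Measure," *American Journal of Mathematics*, 71, 417–426.

Myerson, R. B., and M. A. Satterthwaite (1983): "Efficient Mechanisms for Bilateral Trading," *Journal of Economic Theory*, 29, 265–281.

Nikzad, A. (2023): "Constrained Majorization: Applications in Mechanism Design," working paper.

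Winkler, G. (1988): "Extreme Points of Moment Sets," *Mathematics of Operations Research*, 13, 581–587.

Yang, F., and K. H. Yang (2025): "Multidimensional Monotonicity and Economic Applications," arXiv:2502.18876, revised version.

## Appendix A Omitted Proofs

### A.1 Proof of Proposition 1

Polynomials of degree at most $m$ form a space of dimension $m+1$. Hence some nonzero such $p$ satisfies $\int b(f)p(f)\phi^j=0$ for all $j$. Scale $p$ so that the product $bp$ is $1$-Lipschitz on $[0,1]$. The maps $t\mapsto t\pm b(t)p(t)$ are then nondecreasing and fix $0$ and $1$, so $f\pm b(f)p(f)\in\overline{\mathcal F}$.

Extremality gives $b(f)p(f)=0$ a.e. List the zeros of $bp$ in $[0,1]$ as $0=t_0<\dots<t_k=1$. Then $k\le m+1$ and
$$
f=\sum_{j=1}^k(t_j-t_{j-1})\mathbf 1_{\{f\ge t_j\}}\quad\text{a.e.}\qquad∎
$$

### A.2 Proof of Lemma 1

The rationalizations of $q$ form a nonempty closed convex subset of $L^2(X)$, so there is a unique one of least norm. Call it $f$.

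Fix a coordinate $i$, a number $h\in(0,1)$, and an interval $J\subseteq[0,1-h]$ shorter than $h$, so that $J$ and $J+h$ are disjoint. For $s\in J$, let
$$
\Delta(s,y):=f(s+h,y)-f(s,y),
$$
with positive and negative parts $\Delta^+$ and $\Delta^-$. Since $q_i$ is nondecreasing, $\int\Delta^-dy\le\int\Delta^+dy$ for a.e. $s$. With the convention $0/0=0$, put
$$
\theta(s):=\frac{\int\Delta^-(s,y)\,dy}{\int\Delta^+(s,y)\,dy}\in[0,1],\qquad v:=\theta\Delta^+-\Delta^-.
$$
Then $v$ lies between $0$ and $\Delta$, and $\int v\,dy=0$.

For $s\in J$, add $v(s,y)/2$ to $f(s,y)$ and subtract it from $f(s+h,y)$. This preserves the $i$th marginal because $\int v\,dy=0$. It preserves the others because each $\int f(s,y)\,ds$ is unchanged. Each pair of values keeps its sum and moves weakly closer together, so the values stay in $[0,1]$ and the norm does not increase. Uniqueness of $f$ forces $v=0$ a.e., and hence $\Delta^-=0$ a.e.

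Finitely many such $J$ cover $[0,1-h]$. Thus, for every $i$ and $h$,
$$
f(s,y)\le f(s+h,y)\quad\text{for a.e. }(s,y)\text{ with }s\le1-h.\tag{3}
$$
Let $f_k(x)$ be the average of $f$ over the cube $(1-\frac1k)x+[0,\frac1k]^n$, which contains $x$ and lies in $X$. By (3), each $f_k$ is monotone. So is $\limsup_kf_k$, which equals $f$ a.e. by Lebesgue's differentiation theorem. ∎

### A.3 Proof of Lemma 2

By (1), $|u|\le\min\{f,1-f\}$, so $f\pm u$ take values in $[0,1]$. It remains to show that their marginals are nondecreasing.

Single out any coordinate $j$, and let $s<t$. From $(s,y)$ to $(t,y)$, the factor $b(f)$ changes by at most $f(t,y)-f(s,y)$, by (1) and monotonicity. The factor $p(q_i)$ changes by at most $\frac12(q_j(t)-q_j(s))$ if $j=i$, and not at all otherwise. Since $|p|\le\frac12$ and $b\le1$,
$$
|u(t,y)-u(s,y)|\le\tfrac12\big(f(t,y)-f(s,y)\big)+\tfrac12\big(q_j(t)-q_j(s)\big).
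$$
Integrating over $y$ gives $|P_ju(t)-P_ju(s)|\le q_j(t)-q_j(s)$. Hence $q_j\pm P_ju$ are nondecreasing. ∎

### A.4 Proof of Theorem 1

Let $f$ be any monotone rationalization of $q$; one exists by Lemma 1. Use the version $q=Pf$, and put $D:=\{0<f<1\}$. If $D$ is null, then $f$ has the required form with $A=A'=\{f=1\}$. In Steps 1–3, assume that $D$ has positive measure.

**Step 1: $D$ lies in a box on whose sides the marginals are constant.** Fix $i$. With $u$ as in (2), the number $\ell^1(Pu)$ is linear in $p$, so it vanishes for some nonzero affine $p$. Scale $p$ so that Lemma 2 applies. Then $q\pm Pu\in\overline{\mathcal Q}$, and extremality gives $Pu=0$. Therefore
$$
\int_Xb(f(x))\,p(q_i(x_i))^2\,dx=\int_0^1p(q_i(s))\,P_iu(s)\,ds=0,
$$
so $p(q_i(x_i))=0$ for a.e. $x\in D$. A nonzero affine function has at most one root, so $q_i(x_i)$ equals a constant $r_i$ a.e. on $D$.

Let $I_i=(a_i,c_i)$ be the interior of the interval $\{q_i=r_i\}$, and let $R:=I_1\times\dots\times I_n$. Then $D\subseteq R$ up to a null set. In particular, $R$ is nonempty.

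**Step 2: every monotone rationalization $g$ of $q$ is a.e. constant on $R$.** The nondecreasing function $P_ig$ equals $r_i$ a.e. on the open interval $I_i$, hence everywhere on it. For $s<t$ in $I_i$, the function $g(t,\cdot)-g(s,\cdot)$ is thus nonnegative with integral zero, and so it vanishes a.e. Averaging over $x_i\in I_i$ therefore leaves $g|_R$ unchanged a.e. Applying the $n$ averages in turn shows that $g|_R$ equals its mean a.e.

**Step 3: the form of $f$.** By Step 2, $f$ equals a constant $\lambda$ a.e. on $R$. By Step 1, $\lambda\in(0,1)$, and $f\in\{0,1\}$ a.e. off $R$. Hence
$$
f=(1-\lambda)\mathbf 1_{\{f=1\}}+\lambda\mathbf 1_{\{f>0\}}\quad\text{a.e.},
$$
and these two up-sets differ by $R$ up to a null set.

To remove the null set, let $U:=\{x\in X:x_i>a_i\text{ for all }i\}$. Both $U$ and $U\setminus R$ are up-sets. Monotonicity gives $f=\lambda$ everywhere on the open box $R$, and $f\ge\lambda$ on $U$. So the up-sets
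$$
A':=\{f=1\}\cup(U\setminus R),\qquad A:=\{f=1\}\cup U
$$
agree a.e. with $\{f=1\}$ and $\{f>0\}$ respectively, and $A\setminus A'=R$ exactly.

**Step 4: uniqueness.** Let $g$ and $g'$ be monotone rationalizations of $q$, and take $f=(g+g')/2$ above. Off $D$ we have $f\in\{0,1\}$, which forces $g=g'$ there. If $D$ is null, we are done. Otherwise $D=R$ up to a null set, and $g$ and $g'$ are a.e. constant on $R$ by Step 2. The two constants agree because $\int_Xg=\int_0^1q_1=\int_Xg'$. ∎

### A.5 Proof of Proposition 2

Let $q$ be extreme, and let $f$ be its least-norm rationalization, which is monotone by Lemma 1. Lemma 2 with $p\equiv\frac12$ and extremality give $\int b(f)=0$. So $f=\mathbf 1_A$ for the up-set $A=\{f=1\}$. Any rationalization $g$ satisfies
$$
\int g^2\le\int g=\int f=\int f^2,
$$
so $g=f$ by Lemma 1.

Conversely, suppose that $\mathbf 1_A$ is the only rationalization of $q$, and that $q=(q'+q'')/2$ with $q',q''\in\mathcal Q$. Any rationalizations of $q'$ and $q''$ average to $\mathbf 1_A$, so both equal $\mathbf 1_A$. Thus $q'=q''$.

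The claim for $n=2$ is the additive-set argument of Fishburn et al. (1990), also used by YY. Let $A$ be an up-set, $q=P\mathbf 1_A$, and $\phi(x):=q_1(x_1)+x_2-1$. The section of $A$ at $x_1$ is an upper interval of length $q_1(x_1)$. So $\phi>0$ a.e. on $A$ and $\phi<0$ a.e. off $A$. Since $\phi$ is a sum of functions of one variable, any rationalization $g$ of $q$ satisfies
$$
0=\int\phi\,(\mathbf 1_A-g)=\int|\phi|\,|\mathbf 1_A-g|.
$$
Hence $g=\mathbf 1_A$ a.e. ∎

### A.6 Proof of Proposition 3

(i) This reduction to Proposition 1 follows Lemma 3 of YY, whose proof they credit to Elliot Lipnowski. The set $\mathcal F$ is closed in $L^2$, since a limit of monotone functions agrees a.e. with the pointwise $\limsup$ of a subsequence. Being also convex and bounded, it is weakly compact. So is $K:=\{f\in\mathcal F:Pf=q\}$, which is nonempty by Lemma 1. By the Krein–Milman theorem, $K$ has an extreme point $f$.

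Define $\overline{\mathcal F}$ using $\phi^j(x)=\sum_i\psi_i^j(x_i)$. If $f$ is the midpoint of $g,g'\in\overline{\mathcal F}$, then $q$ is the midpoint of $Pg,Pg'\in\overline{\mathcal Q}$. Hence $g,g'\in K$, and so $g=g'$. Thus $f$ is extreme in $\overline{\mathcal F}$, and Proposition 1 applies.

(ii) In Step 1 of Section A.4, choose a nonzero $p$ of degree at most $m$ with $\ell^j(Pu)=0$ for all $j$. It has at most $m$ roots, so outside a null set $q_i(x_i)$ takes at most $m$ values on $D=\{0<f<1\}$. Thus $D$ is covered, up to a null set, by at most $m^n$ open boxes on whose sides the marginals are constant. By the argument of Step 2, $f$ is constant on each. Keep those on which the constant lies in $(0,1)$. ∎
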